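\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\UConf}{UConf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\title[A Kuratowski theorem for second homology]{A Kuratowski theorem for the second homology of graph braid groups}
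\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ko and Park proved that the first homology of the unordered configuration spaces of a graph is torsion free exactly when the graph is planar. We extend their theorem to the second homology. The first two homology groups are torsion free if and only if the graph has none of five minors: $K_5$, $K_{3,3}$, the cube, the octahedron, and one further planar graph on seven vertices. In particular, every graph of treewidth at least four produces $2$-torsion. The proof works by turning vertices into sinks. We then show that the pattern stops in degree two. There are planar trivalent graphs whose configuration spaces have no torsion in any degree, but which have minors realizing any prescribed finite abelian group. This settles a question of Ramos and Wawrykow.
\end{abstract}

\maketitle

\section{Introduction}

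\subsection{Introductory remarks}
For a graph $G$, write
\[
\Conf_n(G)=\{(x_1,\dots,x_n)\in G^n\mid x_i\neq x_j\text{ for }i\ne j\},\qquad \UConf_n(G)=\Conf_n(G)/\Sn_n .
\]
The \textbf{unordered configuration spaces} $\UConf_n(G)$ of a connected graph are aspherical \cite{A}\cite{G}, and their fundamental groups are the \textbf{graph braid groups}. Torsion in homology has been a recurring concern in this subject. It appears, for example, in the work of Chettih and L\"utgehetmann \cite{CL} and of Ramos \cite{R} on configuration spaces with sinks, where torsion is ruled out for trees and the general case is left open.

The model result is due to Ko and Park \cite{KP}. For $n\geq 2$, the group $H_1(\UConf_n(G))$ has torsion if and only if $G$ has $K_5$ or $K_{3,3}$ as a minor. Much less is known in higher degrees. An and Knudsen \cite{AK} found generators for the second homology when $G$ is planar. Very recently An \cite{An}, and independently Ramos and Wawrykow \cite{RW}, found torsion of every order using complete bipartite graphs.

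These results leave open a second long-standing problem, recorded as \cite[Question 1.2]{RW}: what does torsion in $H_i(\UConf_n(G))$ say about $G$ when $i\geq2$? An showed that odd torsion in a fixed group $H_i(\UConf_n(G))$ can disappear when $G$ is enlarged. Ramos and Wawrykow found no such behavior at the prime $2$, and raised the possibility that the absence of $2$-torsion is always inherited by minors. They also list the existence of torsion for planar graphs as an open question. In this paper we show that there is an excluded minor theorem through degree two, determine it exactly, and prove that there is none in any higher degree.

\subsection{Torsion in the first two homology groups}
Let $\mathsf C$ be the cube and $\mathsf O$ the octahedron. Let $\mathsf H$ be obtained from the cube by deleting a vertex and joining its three neighbors in a triangle. Set
\[
\F=\{K_5,\ K_{3,3},\ \mathsf C,\ \mathsf O,\ \mathsf H\}.
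\]
Homology has integer coefficients unless we say otherwise.

\begin{thmab}\label{A}
For a connected graph $G$, the following are equivalent:
\begin{enumerate}
\item $H_1(\UConf_n(G))$ and $H_2(\UConf_n(G))$ are torsion free for all $n$;
\item $H_1(\UConf_4(G))$ and $H_2(\UConf_4(G))$ have no element of order two;
\item $G$ has no minor in $\F$.
\end{enumerate}
In particular, for $G$ planar and $n\geq4$, the group $H_2(\UConf_n(G))$ has torsion if and only if $G$ has $\mathsf C$, $\mathsf O$ or $\mathsf H$ as a minor.
\end{thmab}

The same five graphs were found by Black, Crump, DeVos and Yeats \cite{BCDY} in connection with Feynman integration. Their structure theorem for $3$-connected graphs with no minor in $\F$ is the graph theoretic input to our proof.

\subsection{Torsion in higher degrees}
The torsion classes behind Theorem \ref{A} are visible in the homology of the symmetric group, and therefore survive in every larger graph. This gives an answer to the question of \cite{RW} which is valid in every degree.

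\begin{thmab}\label{B}
Let $G$ be a connected graph.
\begin{enumerate}
\item If $G$ has treewidth at least $4$, then for every $n\geq4$ one of the groups $H_1(\UConf_n(G))$, $H_2(\UConf_n(G))$ has an element of order two.
\item For each $i\geq2$ there is an integer $t_i$ such that, if $G$ has treewidth at least $t_i$, then $H_i(\UConf_n(G))$ has an element of order two for all $n\geq 2i$.
\end{enumerate}
\end{thmab}

On the other hand, no characterization by minors is possible beyond degree two. This is so whether one fixes the degree or considers all degrees at once.

\begin{thmab}\label{C}
For each $m\geq3$ there is a planar trivalent graph $\widetilde G_m$, and a graph $G_m$ obtained from it by contracting edges, such that:
\begin{enumerate}
\item $H_i(\UConf_n(\widetilde G_m))$ is torsion free for all $i$ and $n$;
\item $H_m(\UConf_n(G_m))$ has an element of order two for all $n\geq m+2$;
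\item every finite abelian group is a direct summand of $H_m(\UConf_n(G_m))$ for suitable $m$ and $n$.
\end{enumerate}
\end{thmab}

Thus neither torsion freeness nor $2$-torsion freeness is inherited by minors. We do not classify the graphs whose homology is torsion free in all degrees, and we do not treat ordered configuration spaces.

\subsection{The role of sinks}
Most of the paper is spent proving that (3) implies (1) in Theorem \ref{A}. The idea, taken from \cite{CL} and \cite{R}, is that configuration spaces become simpler when collisions are permitted at a vertex. Comparing with the case where every vertex is a sink reduces the problem to four points. In a $3$-connected graph with no minor in $\F$, a single sink can then absorb the whole graph one edge at a time, and each step splits off a torsion free summand. The torsion must therefore lie in the small subgroup killed by creating that sink, which we analyze directly.

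\section{Preliminary notions}

\subsection{Graphs}

\begin{definition}
A \textbf{graph} is a finite one-dimensional CW complex without isolated vertices. Loops and parallel edges are allowed, but $2$-connected graphs are understood to be loopless. A \textbf{theta} is a subgraph formed by three internally disjoint paths between two \textbf{branch vertices}. For a set $W$ of vertices, the \textbf{explosion} $G_W$ is obtained by replacing each $v\in W$ with one leaf for each half-edge at $v$.
\end{definition}

We use Tutte's decomposition \cite{T}. Every $2$-connected graph is assembled from a tree of \textbf{nodes} by gluing adjacent nodes along \textbf{virtual edges} and deleting those edges. Each node is a cycle, a \textbf{bond} (two vertices joined by at least three edges), or a simple $3$-connected graph. No two cycles and no two bonds are adjacent. The edges of a node which are not virtual are \textbf{real}.

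\begin{theorem}[\cite{BCDY}]\label{width}
Let $G$ be a simple $3$-connected graph with no minor in $\F$. Then its edges can be ordered $e_1,\dots,e_m$ so that, for each $j$, at most three vertices are incident both with an edge in $\{e_1,\dots,e_j\}$ and with an edge in $\{e_{j+1},\dots,e_m\}$.
\end{theorem}

\begin{lemma}\label{normal}
The order can be chosen to begin $xa,xb,xc,ab$, where $x$ has degree three. There are then triples of vertices $D_3=\{a,b,c\},D_4,\dots,D_m$ such that, for each $j\geq 3$, either
\begin{enumerate}
\item $e_{j+1}$ joins two vertices of $D_j$, and $D_{j+1}=D_j$; or
\item $e_{j+1}=uu'$ is the last edge at some $u\in D_j$ and the first edge at $u'$, and $D_{j+1}$ is obtained from $D_j$ by replacing $u$ with $u'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $2\le j\le m-2$, exactly three vertices are shared, by $3$-connectivity. Let $D_j$ be this triple, and put $D_m=D_{m-1}=D_{m-2}$. Since all degrees are at least three, each step has type (1) or (2). For the same reason, $e_1,e_2,e_3$ either form a triangle or are the three edges at a trivalent vertex. In the first case $e_4$ has type (2), and in the second it has type (1). In both cases the first four edges can be reordered as claimed.
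\end{proof}

\subsection{The \'Swi\k{a}tkowski complex}

\begin{definition}
Let $E$ be the edge set of $G$, and let $R\subseteq\Z[E]$ be the subring generated by differences of edges. Edges have degree $0$ and \textbf{weight} $1$. For a vertex $v$, let $L_v$ be the group of integer combinations of half-edges at $v$ with coefficient sum zero, placed in degree $1$ and weight $1$. Sending a half-edge to its edge defines $\partial:L_v\to R$, whose image generates an ideal $I_v$. Set
\[
S_v=R\otimes(\Z\oplus L_v),\qquad S(G)=\bigotimes_v S_v,
\]
where the second tensor product is over $R$. We write $\HH_i(G)$ for the homology of $S(G)$, and $\HH_i(G)_k$ for its part of weight $k$.
\end{definition}

By \cite{S} and \cite[Section 4]{ADK}, the weight $n$ part of $\Z[E]\otimes_RS(G)$ computes the homology of $\UConf_n(G)$, compatibly with embeddings and disjoint unions of graphs. Since $\Z[E]=R[e]$ for any edge $e$,
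\begin{equation}\label{sum}
H_i(\UConf_n(G))\cong\bigoplus_{k\le n}\HH_i(G)_k .
\end{equation}

The constructions in the rest of this subsection are standard; see \cite{ADK} and \cite{HKRS}. The subcomplex $S(G_v)\subseteq S(G)$ gives an exact sequence
\begin{equation}\label{explode}
0\to \HH_i(G_v)/I_v\HH_i(G_v)\to\HH_i(G)\to L_v\otimes\HH_{i-1}(G_v).
\end{equation}

The map $\partial:\bigoplus_wL_w\to R_1$ has kernel $Z(G):=H_1(G)$ and cokernel $\widetilde H_0(G)$. We write its elements as $\gamma=(\gamma_w)$. A path from one edge to another determines such a $\gamma$, and $\partial\gamma$ is the difference of the two edges. For $p,q\in L_v$ we let $p\wedge q$ also denote the cycle $(\partial p)q-(\partial q)p$, of degree $1$ and weight $2$. Computing the boundary of $\sum_{v\neq w}\gamma_vc_w$ shows that
\begin{equation}\label{Q}
(\partial\gamma)\,c=\sum_w\gamma_w\wedge c_w\quad\text{in }\HH_1(G),\qquad\text{for all }\gamma\text{ and all }c\in Z(G).
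\end{equation}

\begin{definition}
The \textbf{star class} of three half-edges at a vertex is $\alpha(h_1,h_2,h_3)=(h_1-h_2)\wedge(h_1-h_3)$. It is alternating in its arguments. It is represented by a loop which exchanges two points inside a small tripod.
\end{definition}

Suppose that the three paths of a theta leave one branch vertex along $h_1,h_2,h_3$ and reach the other along $k_1,k_2,k_3$. Taking $\gamma$ and $c$ to be two of its cycles in \eqref{Q} gives the \textbf{theta relation}
\begin{equation}\label{theta}
\alpha(h_1,h_2,h_3)=-\alpha(k_1,k_2,k_3).
\end{equation}
In a plane graph we orient star classes counterclockwise, and the two star classes of a theta are then equal.

Chains involving disjoint sets of vertices can be multiplied. This product is $R$-bilinear and graded commutative, and a product of star classes at distinct vertices is represented by a torus. The relation \eqref{theta} may be multiplied by a star class at any vertex which the theta avoids.

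Finally, suppose that a $2$-connected graph $G$ is the union of subgraphs $G'$ and $G''$ meeting only in two vertices $a,b$. Identify all edges of $G''$ with a single new edge $ab$, do the same with their half-edges at $a$ and at $b$, and send $L_w$ to zero for the other vertices $w$ of $G''$. This is a chain map $S(G)\to S(G'+ab)$. On homology it is left inverse to the inclusion of the union of $G'$ with a path from $a$ to $b$ in $G''$. We call it, and composites of such maps, a \textbf{retraction}.

\subsection{Sinks}

The complex $S_v$ is the truncation of the Koszul complex $K_v=R\otimes\bigwedge L_v$ to degrees at most one. The truncation records that only one point may pass through $v$ at a time. The following is therefore an algebraic counterpart of the sinks of \cite{CL} and \cite{R}.

\begin{definition}
For a set $A$ of vertices, let $S(G;A)$ be obtained from $S(G)$ by replacing $S_v$ with $K_v$ for each $v\in A$. We call these vertices \textbf{sinks}. If $A$ induces a connected subgraph $G[A]$, the \textbf{collapsed complex} $\overline S(G;A)$ is the quotient of $S(G)$ in which all edges meeting $A$ are identified and $L_v=0$ for $v\in A$.
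\end{definition}

The Koszul complex of a map of lattices with free cokernel is quasi-isomorphic to the exterior algebra of the kernel tensored with the symmetric algebra of the cokernel. Hence
\begin{equation}\label{collapse}
S(G;A)\simeq\textstyle\bigwedge Z(G[A])\otimes\overline S(G;A).
\end{equation}

Let $N_v$ be $K_v/S_v$ shifted down by one, so that $\bigwedge^kL_v$ has degree $k-1$ and weight $k$ for $k\geq2$. The complex $S_v$ is quasi-isomorphic to the mapping fiber $K_v\oplus N_v$ of $K_v\to K_v/S_v$, in which $N_v$ is a subcomplex. Tensor these fibers together, and filter by the size of the set $W$ of vertices at which $N_v$ is chosen. Writing $Y_W=\widetilde H_0(G_W)$, we obtain a spectral sequence of $R$-modules
\begin{equation}\label{ss}
E^1=\bigoplus_W\ {\textstyle\bigwedge} Z(G_W)\otimes H_*\Big(\Sym Y_W\otimes_R\bigotimes_{v\in W}N_v\Big)\ \Longrightarrow\ \HH_*(G).
\end{equation}
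Its differentials increase $|W|$ and preserve weight. The first of them sends $c\wedge c'$ to $\pm\sum_wc_w\wedge c'_w$. The terms with $W\cap A\neq\emptyset$ form the fiber of $S(G)\to S(G;A)$.

Suppose that $L_v$ surjects onto $Y=Y_W$, with kernel $L^0_v$. Let $\Omega^j$ be the $j$-th syzygy module in the Koszul resolution of $\Z$ over $\Sym Y$. Thus $\Omega^0=\Z$, and $\Omega^1$ is the augmentation ideal. Choosing a splitting $L_v=L_v^0\oplus Y$, the lowest homology of $\Sym Y\otimes_R N_v$ is
\begin{equation}\label{low}
H_1(\Sym Y\otimes_RN_v)=\big({\textstyle\bigwedge^2}L^0_v\otimes\Omega^0\big)\oplus\big(L_v^0\otimes\Omega^1\big)\oplus\Omega^2 .
\end{equation}

\subsection{The first homology}

Let $\Gamma$ be connected and loopless, and write $\Sigma(\Gamma)=\HH_1(\Gamma)_2$. For a vertex $w$ we take $Y_w=\widetilde H_0(\Gamma_w)$ and $L_w^0=\ker(L_w\to Y_w)$. A bar denotes the image in $Y_w$. From \eqref{ss} and \eqref{low} we read off the following.

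\begin{lemma}\label{H1}
We have $\HH_1(\Gamma)_1=Z(\Gamma)$. The group $\Sigma(\Gamma)$ is the quotient of $\bigoplus_w\bigwedge^2L_w$ by the elements $\sum_wc_w\wedge c_w'$ for $c,c'\in Z(\Gamma)$. In weights at least three, $\HH_1(\Gamma)$ is the direct sum over $w$ of the modules \eqref{low}. In particular $\bigoplus_wL^0_w\otimes\Sym^2Y_w$ is a direct summand of $\HH_1(\Gamma)_3$, and
\[
\ell\cdot(p\wedge\pi)=\pi\otimes\bar\ell\,\bar p\qquad(\ell\in R_1,\ p\in L_w,\ \pi\in L^0_w).
\]
Thus $R_1$ annihilates $\bigwedge^2L_w^0$.
\end{lemma}

\begin{theorem}[{\cite[Theorem 3.16]{KP}}]\label{KP}
If $\Gamma$ is planar, then $\HH_1(\Gamma)$ is torsion free. If $\Gamma$ is also $2$-connected, the rank of $\Sigma(\Gamma)$ is a sum over its nodes. A cycle contributes $0$, a bond with $k$ edges contributes $\binom{k-1}2$, and a $3$-connected node contributes $1$.
\end{theorem}

The first assertion extends to disconnected graphs by the K\"unneth formula. Say that a star class \textbf{belongs} to a node $\nu$ if its three half-edges lie in three different real or virtual edges of $\nu$. Every star class belongs to exactly one node, the median of its three edges in Tutte's tree.

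\begin{corollary}\label{nodes}
For $\Gamma$ planar and $2$-connected, $\Sigma(\Gamma)=\bigoplus_\nu\Sigma_\nu$. The summand $\Sigma_\nu$ is generated by the star classes belonging to $\nu$ at any one chosen vertex of $\nu$. If $\nu$ is $3$-connected, or is a bond with three edges, then $\Sigma_\nu\cong\Z$ and each such star class is a generator.
\end{corollary}

\begin{proof}
Retracting onto the nodes gives a map $\Sigma(\Gamma)\to\bigoplus_\nu\Sigma(\nu)$. A star class maps to a star class of the node it belongs to, and to zero in the other nodes. The map is therefore onto, and so it is an isomorphism by Theorem \ref{KP}. For a bond, $\Sigma(\nu)=\bigwedge^2L_w$ for either vertex $w$, by Lemma \ref{H1}. For a $3$-connected node, each star class is a generator because it maps to a generator of $H_1(\UConf_2(\mathbb R^2))=\Z$.
\end{proof}

\section{Five graphs which force torsion}

Let $\kappa:H_i(\UConf_n(G))\to H_i(\Sn_n)$ be induced by the classifying map of the covering $\Conf_n(G)\to\UConf_n(G)$. Functoriality for minors is due to \cite{ADK}. We need the following version.

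\begin{lemma}\label{minor}
If $X$ is a minor of $G$, there is a homomorphism $H_i(\UConf_n(X))\to H_i(\UConf_n(G))$ which commutes with $\kappa$.
\end{lemma}

\begin{proof}
Subdivide $X$, and the corresponding edges of $G$, sufficiently often. Then $\Conf_n(X)$ equivariantly deformation retracts onto the union of the products of $n$ pairwise disjoint closed cells \cite{A}. Define $\phi:X\to G$ by sending each vertex to a point of its branch set, and each edge to a path through the corresponding edge of $G$ and the branch sets of its ends. Disjoint closed cells have disjoint images. So $\phi^n$ maps the retract equivariantly into $\Conf_n(G)$.
\end{proof}

\begin{lemma}\label{kappa}
Let $\mu$ be a product of $i$ star classes at distinct vertices. For any edge $e$ and any $n\geq2i$ we have $\kappa(e^{n-2i}\mu)\neq0$.
\end{lemma}

\begin{proof}
The class is represented by an $i$-torus whose circles induce disjoint transpositions. On this torus the flat permutation bundle has total Stiefel--Whitney class $\prod_{j=1}^i(1+a_j)$, where the $a_j$ are the standard generators. So $w_i$ is nonzero on the torus, and $w_i$ is pulled back from $\Sn_n$.
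\end{proof}

\begin{proposition}\label{five}
In $K_5$ and $K_{3,3}$ some star class is annihilated by $2$. In $\mathsf C$, $\mathsf O$ and $\mathsf H$ some product of two star classes is annihilated by $2$.
\end{proposition}

\begin{proof}
The nonplanar cases are known \cite{KP}\cite{HKRS}, and we recall the argument. In $K_{3,3}$, the star classes at the three vertices on one side satisfy $\alpha_i=-\alpha_j$ for $i\neq j$ by \eqref{theta}, so $2\alpha_1=0$. In $K_5$, with vertices $v,w,a,b,c$, compare the thetas $\{vw,vaw,vcw\}$ and $\{vw,vaw,vbcw\}$. They show that a star class at $v$ is unchanged when one of its half-edges is replaced by the unused one. Three such replacements transpose two half-edges, so the class equals its negative.

The cube has vertices $o,a_1,a_2,a_3,b_1,b_2,b_3,o'$ and edges $oa_i$, $o'b_i$, and $a_ib_j$ for $i\neq j$. The graph $\mathsf H$ is obtained by replacing $o'$ with a triangle. In either graph, $a_2$ and $a_3$ are the branch vertices of a theta avoiding $a_1$: one path passes through $o$, one through $b_1$, and one through $b_3$ and $b_2$. The same holds with the indices permuted. If $\lambda_i$ is the counterclockwise star class at $a_i$, then
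\[
\lambda_1\lambda_2=\lambda_1\lambda_3=\lambda_2\lambda_3=\lambda_2\lambda_1=-\lambda_1\lambda_2 .
\]

The octahedron has poles $z,z'$ and an equator with vertices $i\in\Z/4$. Let $\sigma_i^\pm$ be the counterclockwise star class at $i$ pointing to $z$, $z'$ and $i\pm1$. A theta on the vertices $i,i+1,z,z'$ gives $\sigma_i^+=\sigma_{i+1}^-$. Next consider the theta from $i$ to $z$ formed by the edge between them, the path through $i+1$, and the path through $z'$ and $i-1$. It and its mirror image avoid $i+2$ and have the same star class at $z$, which gives $\sigma_i^+=\sigma_i^-$. Hence
\[
\sigma_0^+\sigma_2^+=\sigma_1^-\sigma_2^+=\sigma_1^-\sigma_3^-=\sigma_1^+\sigma_3^+ .
\]
Repeating this, $\sigma_0^+\sigma_2^+=\sigma_2^+\sigma_0^+=-\sigma_0^+\sigma_2^+$.
\end{proof}

Combining the last three results gives the following.

\begin{corollary}\label{force}
If $G$ has a minor in $\F$ and $n\geq4$, then $H_1(\UConf_n(G))$ or $H_2(\UConf_n(G))$ has an element of order two.
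\end{corollary}

\begin{proof}[Proof of Theorem \ref{B}]
A graph of treewidth at least four has $K_5$, the octahedron, the Wagner graph or the pentagonal prism as a minor \cite{APC}. The last two have $K_{3,3}$ and the cube as minors, respectively. This proves (1).

For (2), let $X$ be a connected planar graph containing disjoint copies of the cube and of $i-2$ tripods. By Proposition \ref{five}, some product of $i$ star classes in $X$ is annihilated by $2$. Every graph of large treewidth has $X$ as a minor \cite{RS}, and Lemmas \ref{minor} and \ref{kappa} apply.
\end{proof}

\section{The second homology of planar graphs}

The results of this section hold for all planar graphs.

\subsection{Reduction to four points}

\begin{lemma}\label{onesum}
Let $G$ be planar and the union of subgraphs $G'$ and $G''$ meeting in a single vertex $v$. If $\HH_2(G')$ and $\HH_2(G'')$ are torsion free, then so is $\HH_2(G)$.
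\end{lemma}

\begin{proof}
By \eqref{explode} and Theorem \ref{KP}, the torsion lies in $\HH_2(G_v)/I_v$. We have $S(G_v)=S(G'_v)\otimes S(G''_v)\otimes\Z[s]$, where $s$ is the difference of an edge of $G'$ at $v$ and an edge of $G''$ at $v$. Moreover $I_v=I'_v+I''_v+(s)$, where $I'_v$ and $I''_v$ are the ideals for $G'$ and $G''$. The K\"unneth formula has no Tor terms in degree two, so
\[
\HH_2(G_v)/I_v=\bigoplus_{i+j=2}\big(\HH_i(G'_v)/I'_v\big)\otimes\big(\HH_j(G''_v)/I''_v\big).
\]
By \eqref{explode} the factors embed in $\HH_i(G')$ and $\HH_j(G'')$, which are torsion free.
\end{proof}

From now on we write $M(G)=\HH_2(G)_4$, and $M(G;A)$ for the corresponding homology group of $S(G;A)$.

\begin{proposition}\label{weights}
Let $G$ be planar and $2$-connected.
\begin{enumerate}
\item $\HH_2(G)_k$ is torsion free for $k\neq4$.
\item $M(G)$ is generated by products of two star classes. The kernel of $M(G)\to M(G;A)$ is generated by those products which have a factor at a vertex of $A$.
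\end{enumerate}
\end{proposition}

\begin{proof}
If $|W|\le1$ then $Y_W=0$, so the corresponding terms of \eqref{ss} have weight equal to degree plus $|W|$. Terms with $|W|\geq3$ have degree at least three. In degree two and weight at least four, only the terms with $W=\{v,w\}$ remain. In weight four these are $\bigwedge^2L_v\otimes\bigwedge^2L_w$. Applied to $S(G)$ and to the fiber of $S(G)\to S(G;A)$, this proves (2).

In weight at least five, no differential meets these terms. Both $L_v$ and $L_w$ surject onto $Y=Y_W$, so by \eqref{low} the terms are sums of modules $\Omega^i\otimes_{\Sym Y}\Omega^j$. For $i\geq1$ there is an exact sequence
\[
0\to\Tor_1(\Omega^{i-1},\Omega^j)={\textstyle\bigwedge^{i+j}}Y\to\Omega^i\otimes_{\Sym Y}\Omega^j\to{\textstyle\bigwedge^{i-1}}Y\otimes\Omega^j,
\]
so these modules are torsion free as abelian groups. For $k\leq2$ there are no chains above degree two. It remains to treat $k=3$. As in the two-point computation of Barnett and Farber \cite{BF}, we use the faces of $G$.

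Let $U=\Hom(Z(G),\Z)$, and let $\fa_2\subseteq\bigwedge^2U$ be the sum of the subgroups $\bigwedge^2L_v^*$. Over a field $\Bbbk$, a cycle of degree three and weight three in $\bigotimes K_v$ is an element of $\bigwedge^3Z(G)\otimes\Bbbk$. It lies in $S(G)\otimes\Bbbk$ if and only if its contraction with $\fa_2$ vanishes. So the top homology in weight three is $\Hom(\bigwedge^3U/\fa_2U,\Bbbk)$. By the universal coefficient theorem, it suffices to show that $\bigwedge^3U/\fa_2U$ is torsion free.

Embed $G$ in the sphere, and let $\Phi$ be the free abelian group on the faces. Let $d$ be the derivation of $\bigwedge\Phi$ sending each face to $1$. Then $U=\ker(d:\Phi\to\Z)$, and $\fa_2$ is spanned by the elements $d(fgh)=(g-f)(h-f)$ for faces $f,g,h$ at a common vertex. Say that two faces \emph{touch} if they share a vertex, and let $\fb_2$ be spanned by the products $fg$ of touching faces. Put $\fa_3=\fa_2\Phi$ and $\fb_3=\fb_2\Phi$. The group $\bigwedge^3U/\fa_2U$ is a summand of $\bigwedge^3\Phi/\fa_3$, and $\bigwedge^3\Phi/\fb_3$ is free. So it suffices to show that $\fb_3/\fa_3$ is torsion free.

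Since the sphere is connected and simply connected, $d$ induces an isomorphism $\fb_2/\fa_2\to U$. Its inverse $s$ sends $g-f$ to $\sum f_if_{i+1}$, where $f=f_0,\dots,f_l=g$ is a sequence of touching faces. In particular $\fa_2=\fb_2\cap\bigwedge^2U$, so $\bigwedge^2U/\fa_2$ is torsion free. Consider
\[
U\otimes U\xrightarrow{\ \mu\ }\fb_3/\fa_3\xrightarrow{\ d\ }{\textstyle\bigwedge^2}U/\fa_2,\qquad\mu(\alpha\otimes\beta)=s(\alpha)\beta .
\]
The map $\mu$ is onto because $fgh=fg(h-f)$, and the composite is the exterior product. Hence the torsion of $\fb_3/\fa_3$ lies in the span of the images of two kinds of tensors: $(g-f)\otimes(h-f)$ with $f,g,h$ at a common vertex, and $(g-f)\otimes(g-f)$ with $f,g$ arbitrary. The first kind maps to $fgh=f\cdot d(fgh)\in\fa_3$. Write $t_{fg}$ for the image of the second kind. If $f$ and $g$ touch, then $t_{fg}=fg(g-f)=0$. If both touch $h$, then $t_{fg}=(fh+hg)(g-f)=0$.

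We finish by showing that the remaining elements $t_{fg}$, one for each unordered pair, are linearly independent. Fix such a pair. Define $\phi:\Phi\to\Z^3$ by sending $f$ to $\epsilon_1+\epsilon_2$, the other faces touching $f$ to $\epsilon_2$, the face $g$ to $\epsilon_3$, and all remaining faces to $0$. The faces at any vertex take at most two values, so $\bigwedge^3\phi$ vanishes on $\fa_3$. For distinct faces $f',g'$, the image of $s(g'-f')$ is $\pm\epsilon_1\epsilon_2$ if $f\in\{f',g'\}$, and is zero otherwise. So $\bigwedge^3\phi(t_{f'g'})\neq0$ if and only if $\{f',g'\}=\{f,g\}$.
\end{proof}

\subsection{Deleting an edge parallel to a sink}

Let $C$ be either $S(G)$ or a collapsed complex $\overline S(G;A)$. Let $r$ be an edge with distinct ends $u,v\notin A$. Suppose that another variable $s$ has half-edges at both $u$ and $v$. Thus $s$ is either an edge parallel to $r$ or the collapsed variable. Put $y=r-s$, and let $\eta_u\in L_u$ and $\eta_v\in L_v$ be differences of half-edges with boundary $y$. Let $C'$, $L'_u$, $L_v'$, $I_u'$, $I'_v$ be the complex, lattices and ideals for $G-r$. Let $C_0$ be obtained from $C'$ by omitting the factors at $u$ and $v$. The effect of a parallel edge in one special bidegree is studied in \cite{An}; we need the following general splitting.

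\begin{lemma}\label{split}
The complex $C$ is a direct sum $C'\oplus C^{(1)}\oplus C^{(2)}\oplus\cdots$. Up to homotopy equivalence, $C^{(1)}$ is the cone of the multiplication map
\[
L'_u\otimes L'_v\otimes C_0\to C_0,\qquad\ell\otimes\ell'\otimes z\mapsto(\partial\ell)(\partial\ell')z,
\]
shifted up by one in degree and weight. For $\ell'\in L'_v$ and $z\in C_0$, the element $(\ell'\wedge\eta_v)z$ corresponds to $\pm(\partial\ell')z$. For $j\geq2$, the complex $C^{(j)}$ is equivalent to a sum of copies of $C_0$ shifted up by two in degree.
\end{lemma}

\begin{proof}
Grade $C$ by the total exponent of $y,\eta_u,\eta_v$. Only the factor $S_u\otimes S_v$ is affected. In grade one it has generators
\[
y;\qquad y\ell,\ y\ell',\ \eta_u,\ \eta_v;\qquad y\ell\ell',\ \ell\eta_v,\ \eta_u\ell'.
\]
We have $\partial\eta_u=y$, $\partial(\ell\eta_v)=(\partial\ell)\eta_v-y\ell$ and $\partial(\eta_u\ell')=y\ell'-(\partial\ell')\eta_u$. These three families and their boundaries span a contractible subcomplex. The quotient is free on $\eta_v$ and the $y\ell\ell'$, with $\partial(y\ell\ell')=-(\partial\ell)(\partial\ell')\eta_v$. In it $\ell'\wedge\eta_v=(\partial\ell')\eta_v$.

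In grade $j\geq2$ we have $y^{j-2}$ times the tensor product of the complex on $y,\eta_u,yL'_u$ with the complex on $y,\eta_v,yL'_v$. Cancelling $y$ in each factor leaves $L'_u\otimes L'_v$ in degree two.
\end{proof}

The group $H_0(C_0)$ is free. So the torsion of $H_2(C)$ is the direct sum of the torsion of $H_2(C')$ and the torsion of
\begin{equation}\label{quot}
H_1(C_0)/I'_uI'_vH_1(C_0)\ \subseteq\ H_2(C^{(1)}).
\end{equation}
The next lemma uses planarity to control this quotient. A subgroup is \textbf{saturated} if the quotient by it is torsion free.

\begin{lemma}\label{legs}
Let $\Gamma$ be connected and loopless, and let $\UU,\VV$ be nonempty, possibly overlapping, sets of pendant edges. Suppose that $\Gamma$ remains planar after adding an edge $uv$, joining $u$ to the leaves of $\UU$, and joining $v$ to the leaves of $\VV$. Let $I,J\subseteq R_1$ be spanned by the differences within $\UU$ and within $\VV$. Let $\tau=g-g'$ for some $g\in\UU$, $g'\in\VV$, and let $Z=Z(\Gamma)$. Then
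\begin{enumerate}
\item $IJZ$ is saturated in $\HH_1(\Gamma)_3$;
\item $IZ+JZ+\tau Z$ and $IZ+JZ$ are saturated in $\Sigma(\Gamma)$;
\item $\tau(IZ\cap JZ)\subseteq IJZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first reduce to a single block. We have $Z=\bigoplus_BZ(B)$ and $L_w^0=\bigoplus_BL_w(B)$, where $B$ runs over the $2$-connected blocks. In the presentation of Lemma \ref{H1}, pairs of cycles from different blocks kill exactly the groups $L_w(B)\wedge L_w(B')$. Let $\Sigma^B$ be the image of $\bigoplus_wL_w\wedge L_w(B)$. Then $\Sigma(\Gamma)$ contains the direct sum of the $\Sigma^B$, with quotient $\bigoplus_w\bigwedge^2Y_w$, and there are exact sequences
\begin{equation}\label{block}
0\to\Sigma(B)\to\Sigma^B\to\bigoplus_wY_w\otimes L_w(B)\to0 .
\end{equation}
By \eqref{Q} and Lemma \ref{H1}, multiplication by $R_1$ maps $Z(B)$ into $\Sigma^B$, and maps $\Sigma^B$ into $\bigoplus_wL_w(B)\otimes\Sym^2Y_w$. These groups and maps are unchanged if each branch hanging from a vertex of $B$ is replaced by a pendant edge. So we may assume that $\Gamma$ is a block $B$ with pendant edges attached. Call the vertex of $B$ on a pendant edge its \emph{foot}. The classes $\bar e$ of the pendant edges with foot $w$, taken relative to the component containing $B$, are a basis of $Y_w$.

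(1) Let $U_w,V_w\subseteq Y_w$ be the images of $I,J$. The group $IJZ$ is spanned by the elements $\sum_wc_w\otimes\bar\ell\,\bar\ell'$ with $c\in Z$, $\ell\in I$ and $\ell'\in J$. So it lies in
\[
T=\bigoplus_wL_w(B)\otimes U_wV_w .
\]
Each of $U_w,V_w$ is spanned by the differences within a subset of $\pi_0(\Gamma_w)$. Hence some basis of $Y_w$ contains bases of both, and $T$ is saturated. Only common feet of $\UU$ and $\VV$ contribute to $T$. There are at most two of these, since three of them, together with $u$ and $v$, would give a $K_5$ minor. Each map $Z\to L_w(B)$ is onto, so $IJZ=T$ if there is at most one common foot.

Suppose that there are two, $w_1$ and $w_2$. If some edge of $\UU\cup\VV$ has a third foot, then differences with that edge separate the two summands of $T$, and again $IJZ=T$. Otherwise, differences of edges with the same foot identify all monomials of $U_{w_i}V_{w_i}$ with one another, and the remaining relations give
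\[
T/IJZ=\big(L_{w_1}(B)\oplus L_{w_2}(B)\big)/Z .
\]
This group embeds in $H_0(B_{\{w_1,w_2\}})$, so it is torsion free.

(2) and (3). Identifying all leaves of $\UU\cup\VV$ gives a planar graph. By \eqref{explode} and Theorem \ref{KP}, the subgroup $IZ+JZ+\tau Z$ is saturated. If $\UU\cap\VV\neq\emptyset$, then $\tau\in I+J$, and both remaining claims follow. So assume that $\UU$ and $\VV$ are disjoint. Then $U_w$ and $V_w$ lie in the spans of disjoint sets of basis vectors. By \eqref{block} we get $IZ\cap JZ\subseteq\Sigma(B)$, which is annihilated by $\tau$. This proves (3).

The edges of $\UU\cup\VV$ lie in one face of $B$, and $\UU$ and $\VV$ are intervals in their cyclic order. So the boundary of that face contains two paths, through the feet of $\UU$ and of $\VV$ respectively, which meet only in common ends. For $\ell\in I$ let $\gamma(\ell)$ be the chain with boundary $\ell$ carried by $\UU$ and the first path. Define $\gamma'(\ell')$ for $\ell'\in J$ in the same way. Let $X\subseteq\Sigma(\Gamma)$ be spanned by the elements $\sum_w\gamma(\ell)_w\wedge\gamma'(\ell')_w$.

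Form a planar graph $\Gamma^\sharp$ by identifying the leaves of $\UU$ to one vertex and those of $\VV$ to another. In the presentation of Lemma \ref{H1}, pairs of cycles through a new vertex eliminate the generators at that vertex, leaving
\[
\Sigma(\Gamma^\sharp)=\Sigma(\Gamma)/(IZ+JZ+X).
\]
This group is torsion free. At a common end $w$ of the two paths, $\gamma(\ell)_w$ and $\gamma'(\ell')_w$ are linear functions of $\bar\ell$ and $\bar\ell'$, and $U_w\otimes V_w\to\bigwedge^2Y_w$ is injective. So the projection to the free group $\bigoplus_w\bigwedge^2Y_w$ is injective on $X$. It vanishes on $IZ+JZ$, which is therefore saturated.
\end{proof}

\begin{proposition}\label{delete}
In the setting of Lemma \ref{split}, suppose that $G$ is planar and that one of the following holds:
\begin{enumerate}
\item $G$ is simple, $G-\{u,v\}$ is connected, and $C=\overline S(G;\{x\})$ for a trivalent vertex $x$ adjacent to $u$ and $v$;
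\item $G$ is $2$-connected, $C=S(G)$, and $s$ is an edge parallel to $r$.
\end{enumerate}
Then $H_2(C)$ and $H_2(C')$ have the same torsion in weight four.
\end{proposition}

\begin{proof}
We must show that \eqref{quot} is torsion free in weight three. In case (1) we have $C_0=S(\Gamma)$ for a connected graph $\Gamma$, in which $s$ is a pendant edge at the third neighbor of $x$. Let $\UU$ and $\VV$ consist of the edges formerly at $u$ and at $v$, so that $s$ belongs to both. Lemma \ref{legs}(1) gives the result.

In case (2) we have $C_0=S(\Gamma)$ for $\Gamma=(G-r)_{\{u,v\}}$. Each component $\Gamma_1,\dots,\Gamma_k$ has edges at both $u$ and $v$, and one component is the edge $s$. By the K\"unneth formula, $\HH_1(\Gamma)$ is a direct sum of modules, one for each component. Those for single edges vanish. For any other component, say $\Gamma_1$, the summand is $\HH_1(\Gamma_1)[\zeta,\delta_3,\dots,\delta_k]$. Here, in the notation of Lemma \ref{legs} for $\Gamma_1$, the variable $\zeta$ is an edge of $\Gamma_2$ minus $g$, and $\delta_j$ is an edge of $\Gamma_j$ minus an edge of $\Gamma_2$. The ideals $I'_u$ and $I_v'$ act as $(I,\zeta,\delta)$ and $(J,\zeta+\tau,\delta)$.

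Grade the quotient by degree in the $\delta_j$. In $\delta$-degree at least two it vanishes. In $\delta$-degree one and weight three it is a sum of copies of $\Sigma(\Gamma_1)/(IZ+JZ+\tau Z)$. In $\delta$-degree zero and weight three, the relations $\zeta(\zeta+\tau)Z$ eliminate $\zeta^2Z$ and leave
\[
\big(\HH_1(\Gamma_1)_3\oplus\zeta\Sigma(\Gamma_1)\big)\big/\big(IJZ+\zeta JZ+(\zeta+\tau)IZ\big).
\]
This maps onto $\Sigma(\Gamma_1)/(IZ+JZ)$ with kernel $\HH_1(\Gamma_1)_3/(IJZ+\tau(IZ\cap JZ))$. All of these groups are torsion free by Lemma \ref{legs}.
\end{proof}

\section{Graphs with no minor in $\F$}

Every graph with no minor in $\F$ is planar, so the previous section applies.

\subsection{The $3$-connected case}

Throughout this subsection $G$ is simple and $3$-connected, has no minor in $\F$, and has its edges ordered as in Lemma \ref{normal}. In Proposition \ref{five}, torsion arose because two star classes could exchange places. We first show that this cannot happen in $G$.

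\begin{lemma}\label{infinite}
Every product of two star classes at distinct vertices has infinite order in $M(G)$.
\end{lemma}

\begin{proof}
Form a graph $\widetilde G$ with a vertex $(v,j)$ for each end $v$ of each edge $e_j$. Join the two vertices with the same index $j$. Join $(v,j)$ to $(v,j')$ whenever $e_j$ and $e_{j'}$ are consecutive among the edges at $v$. Then $\widetilde G$ is $2$-connected, has all degrees at most three, and has $G$ as a minor. Order its vertices by index, breaking ties arbitrarily.

We claim that a theta in $\widetilde G$ with branch vertices $w<w'$ contains every trivalent vertex $(u,j)$ between them. If not, the other vertex of index $j$ is not a branch vertex either. So $w$ has index less than $j$ and $w'$ has index greater than $j$. At most three edges pass from index at most $j$ to index greater than $j$, and one of them is incident with $(u,j)$. This leaves no room for three disjoint paths, proving the claim.

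It follows that $\widetilde G$ contains no subdivision of $K_{3,3}$, so it is planar. Let $\lambda_v$ be the counterclockwise star class at a trivalent vertex $v$. By \eqref{ss}, the group $M(\widetilde G)$ is generated by the products $\lambda_v\lambda_w=-\lambda_w\lambda_v$, subject only to the relations $\lambda_v\sum_wc_w\wedge c'_w=0$ for $c,c'\in Z(\widetilde G_v)$. We may take $c$ and $c'$ to be fundamental cycles of a spanning tree. Two such cycles are either disjoint or form a theta. So the relations have the form $\lambda_v\lambda_w=\lambda_v\lambda_{w'}$, where $w,w'$ are the branch vertices of a theta avoiding $v$. By the claim, $w$ and $w'$ lie on the same side of $v$. Hence $M(\widetilde G)$ is free on a set of equivalence classes of increasing pairs.

By Proposition \ref{weights}, the group $H_2(\UConf_4(\widetilde G))$ is torsion free. By Lemma \ref{minor}, the map $\kappa$ vanishes on the torsion of $H_2(\UConf_4(G))$. Now apply Lemma \ref{kappa}.
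\end{proof}

\begin{lemma}\label{sweep}
The group $M(G;\{x\})$ is torsion free.
\end{lemma}

\begin{proof}
For $j\geq3$ let $G^j$ consist of the edges $e_{j+1},\dots,e_m$ together with a vertex $x$ joined to the three vertices of $D_j$. Then $G^3=G$, and $G^m$ is a tripod with $\overline S(G^m;\{x\})=\Z$. By Lemma \ref{normal}, the graph $G^{j+1}$ is obtained from $G^j$ either by smoothing a bivalent neighbor of $x$, or by deleting an edge $uv$ between two neighbors of $x$. The first operation does not change the homology of the collapsed complex. In the second, $G^j-\{u,v\}$ is connected because $G$ is $3$-connected, so Proposition \ref{delete}(1) applies. The lemma follows from \eqref{collapse}.
\end{proof}

\begin{proposition}\label{threeconn}
The group $M(G)$ is torsion free.
\end{proposition}

\begin{proof}
Let $\lambda=p\wedge q$ be the star class at $x$, and let $\Gamma=G-x$, which is $2$-connected. By Lemma \ref{sweep} and Proposition \ref{weights}(2), a torsion element has the form $\lambda m$ with $m\in\Sigma(G_x)$.

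\emph{Step 1: reduction to $\Gamma$.} The last map of \eqref{explode} sends $\lambda m$ to $q\otimes(\partial p)m-p\otimes(\partial q)m$ in a torsion free group. So $I_xm=0$. Write $m=m_0+\sum_{w\in\{a,b,c\}}p_w\wedge\pi_w$, where $m_0\in\Sigma(\Gamma)$, $\pi_w\in L_w(\Gamma)$, and $p_w$ is the half-edge towards $x$ minus another half-edge at $w$. By Lemma \ref{H1}, the condition $I_xm=0$ forces every $\pi_w$ to vanish. Hence $m\in\Sigma(\Gamma)$.

\emph{Step 2: the structure of $\Gamma$.} Every component left by removing two vertices from $\Gamma$ contains a neighbor of $x$, and $a$ is adjacent to $b$. So Tutte's tree for $\Gamma$ is a path. We orient it so that the first node contains the edge $ab$, and $c$ lies only in the last node. The face of $\Gamma$ containing $x$ is bounded by $ab$ and by paths $P_a$ and $P_b$ from $a$ and $b$ to $c$.

Call the pair of ends of a virtual edge a \emph{cut}. Each cut consists of one vertex of $P_a-c$ and one vertex of $P_b-c$, and no cut equals $\{a,b\}$. A cut is \emph{low} if it contains $a$ or $b$, and \emph{high} otherwise. The low cuts precede the high ones. Each bond has two virtual edges and one real edge, and we call it low or high according to its cut. By Corollary \ref{nodes} we may write $m=\sum_\nu n_\nu\alpha_\nu$. The sum is over the bonds and the $3$-connected nodes, and up to sign $\alpha_\nu$ is any star class belonging to $\nu$.

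\emph{Step 3: low bonds have coefficient zero.} Let $\nu$ be a low bond, say with real edge $r=aw$. Let $A$ be the component of $\Gamma-\{a,w\}$ containing $c$. The other component contains $b$. Map $S(G)$ to $\overline S(G;A)$, and project to the summand $C^{(1)}$ of Lemma \ref{split} for the edge $r$. For $\nu'\neq\nu$ we can choose $\alpha_{\nu'}$ at a vertex other than $a$ and $w$, so $\lambda\alpha_{\nu'}$ maps to zero. By Lemma \ref{split}, the class $\lambda\alpha_\nu$ maps to $\pm(e-s)\lambda$ in \eqref{quot}. Here $s$ is the collapsed variable and $e$ is an edge from $w$ to the component of $b$.

The complex $C_0$ is that of a connected graph in which $x$ lies on no cycle and separates $e$ from $s$. So $(e-s)\lambda$ is a nonzero element of the summand $\Omega^2$ at $x$ in Lemma \ref{H1}. In weight three, $I'_aI'_wH_1(C_0)$ lies in the complementary summands $L^0\otimes\Sym^2Y$, by \eqref{Q}. So the image of $\lambda\alpha_\nu$ has infinite order, and $n_\nu=0$.

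\emph{Step 4: the remaining classes $\lambda\alpha_\nu$ agree up to sign.} This will finish the proof, since by Lemma \ref{infinite} they then generate a torsion free group.

First let $\nu$ be a bond or $3$-connected node which has a high cut $\{w,w'\}$, with $w\in P_a$. There is a path $Q$ of real edges of $\nu$ from $w$ to $w'$ which meets $P_a\cup P_b$ only in its ends. For a bond, take its real edge. For a $3$-connected node, the virtual edge $ww'$ lies on the face determined by $P_a\cup P_b$. Take $Q$ along the other face at that edge, which meets the first face only in $ww'$. We may take $\alpha_\nu$ to be the star class at $w$ formed by $P_a$ and $Q$.

The paths $xb$, $xab$, and $xc$ followed by $P_b$ form a theta from $x$ to $b$ which avoids $w$. Let $\beta$ be its star class at $b$. There is also a theta from $w$ to $c$ which avoids $b$. Its paths run forward along $P_a$; along $Q$ and then $P_b$; and backward along $P_a$ and then through $x$. Let $\beta'$ be its star class at $c$. Then
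\begin{equation}\label{high}
\lambda\alpha_\nu=\pm\beta\alpha_\nu=\pm\beta\beta',
\end{equation}
and $\beta\beta'$ does not depend on $\nu$.

Next we attach to each remaining node $\nu$ a theta $\Theta_\nu$ from $x$ to a vertex $z_\nu$, whose star class at $z_\nu$ belongs to $\nu$. For a high bond, $z_\nu$ may be either of its vertices. The theta runs from $a$ and $b$ along $P_a$ and $P_b$ to the bond, uses its real edge, and continues from $z_\nu$ along $P_a$ or $P_b$ to $c$.

For a $3$-connected node, let $z_\nu$ be a vertex of $\nu$ outside $P_a\cup P_b$. One exists because $\nu$ is not outerplanar. Let $\{u,u'\}$ be the cut preceding $\nu$, or $\{a,b\}$ if $\nu$ is first. Let $y\notin\{u,u'\}$ be a vertex of the cut following $\nu$, or $c$ if $\nu$ is last. By Menger's theorem there are three paths in $\nu$ from $z_\nu$ to $u,u',y$, disjoint except at $z_\nu$. A virtual edge can occur only as the final edge of the path to $y$, and in that case we omit it. Extend the three paths along $P_a$ and $P_b$ to $a,b,c$, and then to $x$.

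If $\Theta_\nu$ avoids $z_{\nu'}$ and $\Theta_{\nu'}$ avoids $z_\nu$, then
\begin{equation}\label{swap}
\lambda\alpha_\nu=\pm\alpha_{\nu'}\alpha_\nu=\pm\lambda\alpha_{\nu'} .
\end{equation}
This applies to any two $3$-connected nodes, so we are done if there is no high bond. Let $\nu'$ be a high bond. In view of \eqref{high}, it remains to treat a $3$-connected node $\nu$ with no high cut. Such a node precedes $\nu'$, and the cut following it contains, say, $a$. Then $\Theta_\nu$ meets $P_a$ only in $a$ and $c$. Choosing $z_{\nu'}$ on $P_a$, we may apply \eqref{swap} again.
\end{proof}

\subsection{Cuts with two vertices}

\begin{proposition}\label{twocut}
Let $G$ be simple, planar and $2$-connected, with all degrees at least three, but not $3$-connected. Suppose that $\HH_2$ is torsion free for every connected minor of $G$ with fewer edges. Then $M(G)$ is torsion free.
\end{proposition}

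\begin{proof}
A leaf $N^+$ of Tutte's tree is $3$-connected, by the hypotheses on $G$. Let $ab$ be its virtual edge, let $N=N^+-ab$, and let $A$ be the set of vertices of $N$ other than $a$ and $b$. Let $G'$ be formed by the edges of $G$ outside $N$, and let $G^+$ be $G'$ with a new edge $ab$. Let $B_1,\dots,B_k$ be the vertex sets of the components of $G'-\{a,b\}$, and let $B$ be their union.

\emph{Step 1: sinking $A$.} In $\overline S(G;A)$, differences of half-edges from $a$ into $A$ have zero boundary, and likewise at $b$. By \eqref{collapse}, the complex $S(G;A)$ is therefore equivalent to the direct sum of $S(G^+)$ and positive degree shifts of complexes $S(G^+_W)$ with $W\subseteq\{a,b\}$. So $M(G;A)$ is torsion free, by hypothesis and Theorem \ref{KP}. By Proposition \ref{weights}(2), a torsion element $\mu\in M(G)$ is a sum of products $m\cdot m'$ with $m\in\bigwedge^2L_x$ for some $x\in A$, and $m'\in\bigwedge^2L_w$ for some $w\ne x$.

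\emph{Step 2: removing the factors at $a$ and $b$.} Let $M^\times$ be the span of those products with $w\in B$. We claim that $\mu\in M^\times$.

Let $G^\flat$ consist of $N$, the edge $ab$ if it is present in $G$, and one path from $a$ to $b$ through each $B_i$. Then $L_a=L_a(G^\flat)\oplus\bigoplus_iL_a^i$, where $L^i_a$ is spanned by differences of half-edges into $B_i$. The same holds at $b$. Apart from $M^\times$ and the image of $M(G^\flat)$, we need only consider products $m\cdot(p\wedge\pi)$ with $p\in L_a$ and $\pi\in L^i_a$, and their analogues at $b$.

Choose a cycle $c$ on the vertices $B_i\cup\{a\}$ with $c_a=\pi$. For any chain $\gamma$ in $G_x$ with $\gamma_a=p$, equation \eqref{Q} gives
\begin{equation}\label{push}
m\cdot(p\wedge\pi)\equiv(\partial\gamma)\,m\cdot c\pmod{M^\times}.
\end{equation}
The graph $N-\{a,x\}$ is connected, and hence so is $G-\{a,x\}$. If $p$ does not involve an edge $ax$, we may therefore take $\gamma$ to be a cycle, and the product lies in $M^\times$.

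So suppose that $ax$ is an edge and that $p\in L_a(G^\flat)$ is its half-edge minus the chosen half-edge into $B_i$. We may take $\partial\gamma$ to be $ax$ minus another edge at $x$. Write $L_x=L'_x\oplus\Z q$, where $L'_x$ does not involve $ax$. If $m\in\bigwedge^2L'_x$, then $(\partial\gamma)m=0$ already in the first homology of the explosion of $N$ at $a$, by Lemma \ref{H1}. That graph is disjoint from $c$, so the product again lies in $M^\times$.

The products that remain are $(q\wedge\pi')(p\wedge\pi)$ with $\pi'\in L'_x$. Apply the last map of \eqref{explode} at $a$, and project to the torsion free group $L_a^i\otimes\HH_1(G_a)$. Such a product maps to $\pm\pi\otimes\pi'\otimes\bar q^{\,2}$, in the summand at $x$ of Lemma \ref{H1}. The group $M^\times$, the image of $M(G^\flat)$, and the remaining products for $b$ or for other values of $i$ all map to zero. Hence these products do not contribute to $\mu$.

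So $\mu$ is the sum of an element of $M^\times$ and the image of some $\mu^\flat\in M(G^\flat)$. The retraction onto $G^\flat$ kills $M^\times$, so $\mu^\flat$ is torsion. Since $G^\flat$ is a proper subgraph, $\mu^\flat=0$. This proves the claim.

\emph{Step 3: $M^\times$ is torsion free.} For $x\in A$, the graph $G-x$ contains a subdivision of $G^+$. So $m\cdot m'$ depends on $m'$ only through its class in $\Sigma(G^+)$. By Corollary \ref{nodes} we may write $\mu=\sum_\nu\mu_\nu$. Here $\nu$ runs over the bonds and $3$-connected nodes of $G^+$ which have a vertex in $B$, and $\mu_\nu$ is a sum of products with $m'\in\Sigma_\nu$.

Suppose first that every vertex of $\nu$ in $B$ separates $a$ from $b$ in $G'$. Such vertices exist only if the node containing the new edge $ab$ is a cycle, and they all lie on that cycle. So $\nu$ is a bond attached to this cycle along a virtual edge $ww'$. Let $G^\nu$ consist of $N$, a path through each of the other edges of $\nu$, and paths joining $a,b$ to $w,w'$. It is a retract of $G$, and it is a proper subgraph because $G$ is simple with all degrees at least three. The class $\mu_\nu$ comes from $G^\nu$, while the retraction kills $\mu_{\nu'}$ for $\nu'\neq\nu$. Since $M(G^\nu)$ is torsion free, $\mu_\nu=0$.

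For any other $\nu$, we can represent all of $\Sigma_\nu$ at a vertex $w\in B$ such that $G-w$ contains a subdivision of $N^+$. Since $\Sigma(N^+)\cong\Z$, we get $\mu_\nu=\alpha\,m_\nu'$, where $\alpha$ is one fixed star class at a vertex of $A$. The natural map
\[
H_2(\UConf_4(G))\to{\textstyle\bigwedge^2}H_1(\UConf_4(G))
\]
sends a torus to the product of its two circles. So it sends $\mu$ to $\alpha\wedge\sum_\nu m'_\nu$ in a torsion free group. By Corollary \ref{nodes}, the classes $\alpha$ and $m'_\nu$ lie in distinct summands of $\Sigma(G)$. Hence every $m'_\nu$ vanishes, and $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Clearly (1) implies (2), and (2) implies (3) by Corollary \ref{force}.

Assume (3). Then $G$ is planar, so $\HH_1(G)$ is torsion free. By \eqref{sum} it remains to show that $\HH_2(G)$ is torsion free, which we do by induction on the number of edges. Graphs with one edge have $\HH_2=0$. By smoothing bivalent vertices and applying Lemma \ref{onesum}, we may assume that $G$ is $2$-connected with all degrees at least three. By Proposition \ref{weights}, only $M(G)$ needs to be considered. If $G$ has parallel edges, apply Proposition \ref{delete}(2). Otherwise apply Proposition \ref{threeconn} or Proposition \ref{twocut}.

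The final assertion of the theorem follows from this, Corollary \ref{force} and Theorem \ref{KP}.
\end{proof}

\section{Torsion and minors beyond degree two}

\begin{definition}
A \textbf{bead} is a connected graph $X$ with two distinguished pendant edges, its \textbf{ends}. We write $t\in R$ for their difference. The bead is \textbf{split} if $S(X)$ is quasi-isomorphic over $\Z[t]$ to a direct sum of shifts of $\Z[t]$ and $\Z[t]/(t)$. The \textbf{necklace} of length $m$ on $X$ is formed from $m$ cyclically ordered copies of $X$ by identifying the second end of each copy with the first end of the next.
\end{definition}

The complex of the necklace is $S(X)^{\otimes m}/(t_1+\dots+t_m)$. Since $S(X)$ is free over $\Z[t]$, this is equivalent to the cone of multiplication by $t_1+\dots+t_m$ on $S(X)^{\otimes m}$. If $X$ is split, it is a direct sum of such cones on polynomial rings in subsets of the $t_i$. So \emph{a necklace on a split bead has torsion free homology}. Note also that $\Z[t]/(t)$ has a free resolution of length one. A bead is therefore split as soon as each $\HH_i(X)$ is a direct sum of copies of $\Z[t]$ and $\Z[t]/(t)$.

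We use five beads, each with its ends attached at vertices $p$ and $q$:
\begin{itemize}
\item $X_0$ has two parallel edges from $p$ to $q$;
\item $X_1$ is a four-cycle $p,u,q,v$ with the chord $uv$;
\item $X_2$ is obtained from $X_1$ by cutting the chord into two pendant edges;
\item $\widetilde X$ is obtained from $X_1$ by replacing the chord with a copy of $X_0$;
\item $X$ is obtained from $X_1$ by doubling the chord.
\end{itemize}
Let $\widetilde G_m$ and $G_m$ be the necklaces of length $m$ on $\widetilde X$ and $X$. The graph $\widetilde G_m$ is planar and trivalent. Contracting the ends of each copy of $X_0$ turns it into $G_m$.

\begin{lemma}\label{beads}
The bead $\widetilde X$ is split.
\end{lemma}

\begin{proof}
We first treat $X_0$, $X_1$ and $X_2$. At a trivalent vertex, $N_w$ is free on the star class $\lambda_w$. So the terms of \eqref{ss} are $\prod_{w\in W}\lambda_w\cdot\bigwedge^jZ\otimes\Sym Y_W$, where $Z$ is the cycle group of the explosion at $W$, and a nonzero differential requires $j\geq2$. The only one occurs in $X_1$. It sends the product of the two triangles $c_1,c_2$ to $\pm(\lambda_u-\lambda_v)$.

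Every surviving term of degree at least two has $W$ separating the two ends, and so is free over $\Z[t]$. Hence $\HH_i$ is free over $\Z[t]$ for $i\geq2$. Also $\HH_0=\Z[t]/(t)$. The module $\HH_1$ is an extension of the cycle group by $\Z[t]\lambda_p\oplus\Z[t]\lambda_q\oplus T$. Here $T$ comes from $u$ and $v$, and is a free abelian group annihilated by $t$.

In $X_0$ and $X_2$, equation \eqref{Q} shows that the unique cycle satisfies $tc=\pm\lambda_p\pm\lambda_q$. So $\HH_1=\Z[t]c\oplus\Z[t]\lambda_q\oplus T$. In $X_1$ it gives $tc_1=\pm\lambda_p\pm\lambda_u$ and $tc_2=\pm\lambda_q\pm\lambda_u$. So $\HH_1=\Z[t]c_1\oplus\Z[t]c_2\oplus T$. All three beads are therefore split.

Let $s$ be the difference of the two halves of the chord in $X_2$. Then $S(\widetilde X)=S(X_2)\otimes_{\Z[s]}S(X_0)$. Since $X_0$ is split, this is equivalent over $\Z[t]$ to a direct sum of shifts of $S(X_2)$ and of $S(X_2)/(s)=S(X_1)$.
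\end{proof}

To detect torsion in $G_m$ we use inclusion matrices, which also underlie the examples of \cite{An} and \cite{RW}. By Wilson's theorem \cite{W}, if $m\geq2k-1$, then the inclusion matrix of $(k-1)$-subsets versus $k$-subsets of an $m$-set has a diagonal form with entries $k-j$ of multiplicity $\binom mj-\binom m{j-1}$, for $0\le j\le k-1$.

\begin{proof}[Proof of Theorem \ref{C}]
Part (1) follows from Lemma \ref{beads}.

Apply Lemma \ref{split} to each of the $m$ doubled chords of $G_m$, taking the summand $C^{(1)}$ each time. The resulting summand of $S(G_m)$ has its lowest homology in degree $m$. Up to a shift by $m$ in weight, this homology is
\[
R'\Big/\sum_{i=1}^m\big(I_{p_i}+I_{q_i}+I_{u_i}I_{v_i}\big),
\]
where the ring $R'$ and the ideals are those of the necklace on $X_1$. Modulo the ideals $I_{p_i}$ and $I_{q_i}$, we have $I_{u_i}=I_{v_i}=(t_i,w_i)$, where $w_i$ is the $i$-th chord minus an end of its bead. So this homology is
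\[
\Z[t_1,w_1,\dots,t_m,w_m]\big/\big(t_1+\dots+t_m,\ t_i^2,\ t_iw_i,\ w_i^2\big).
\]
Its part of degree zero in the $w_i$ and degree $k$ in the $t_i$ is the cokernel of the inclusion matrix. Thus, for $m\geq2k-1$ and $n\geq m+k$, the group $H_m(\UConf_n(G_m))$ has a direct summand
\[
\bigoplus_{j=0}^{k-1}\big(\Z/(k-j)\big)^{\binom mj-\binom m{j-1}} .
\]
Taking $k=2$ proves (2). For (3), take $k$ larger than the order of the given group, and then take $m$ large.
\end{proof}

\end{document}
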